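\documentclass[british]{amsart}
\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[left=3.2cm, right=3.2cm, top=3cm, bottom=3cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\val}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
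\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\rk}{rk}

\title{Derived localisation and the skew-fields of locally indicable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a locally indicable group and let $D$ be the Hughes-free skew-field of its group algebra $kG$. It always exists in characteristic zero, and for $k=\mathbb C$ it is Linnell's skew-field. We prove that $D\otimes_k D^{\op}$ is faithfully flat over the diagonal copy of $kG$. In particular $kG\to D$ is a homological epimorphism, even though it is usually not flat. No finiteness or residual hypothesis on $G$ is needed, and the result extends to crossed products.

It follows that the Hochschild homology and cohomology of $D$ are the homology and cohomology of $G$. Further applications show that the finiteness properties of $G$ and, in characteristic zero, all its $L^2$--Betti numbers depend only on the $k$--algebra $D$, and that $D$ lifts from characteristic $p$ to characteristic zero.
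\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The field of fractions of a commutative domain is a flat module over that domain. Homological computations with its vector spaces therefore give the same answer over either ring, and invariants of the field, such as its differentials, can be read off from the domain.

Suppose instead that a noncommutative ring $R$ generates a skew-field $D$. Then $D$ is flat over $R$ only when $R$ is an Ore domain. The natural substitute for flatness is the condition
\[
\Tor_n^R(D,D)=0\quad\text{for all } n>0,
\]
under which $R\to D$ is called \emph{stably flat}, or a \emph{homological epimorphism}. It says exactly that the derived category of $D$ is a localisation of that of $R$. Braun, Chuang and Lazarev \cite{BCL} constructed a derived localisation of rings which always has this property, and they proposed applying it to embeddings into skew-fields; see also \cite{CL}. Their example is the free field, for which the condition holds because free algebras are hereditary. This leaves the problem of deciding it for the skew-fields that occur in practice.

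A large supply of these comes from groups. A group $G$ is \emph{locally indicable} if each non-trivial finitely generated subgroup maps onto $\Z$. Examples include bi-orderable groups, right-angled Artin groups, knot groups and torsion-free one-relator groups. Hughes \cite{Hughes} singled out a preferred skew-field $D$ for the group algebra $kG$ and proved it unique. Jaikin-Zapirain and L\'opez-\'Alvarez \cite{JL} proved that it exists in characteristic zero, where it computes the $L^2$--Betti numbers of $G$.

The main result of this paper, Theorem~\ref{thm:flat}, solves the problem for all these skew-fields, in a stronger form. Although one copy of $D$ is rarely flat over $kG$, two copies always are: the homomorphism
\[
kG\to D\otimes_k D^{\op},\qquad g\mapsto g\otimes g^{-1},
\]
is faithfully flat. Extension of scalars along it takes the trivial module to the bimodule $D$, and this special case is the assertion that $kG\to D$ is a homological epimorphism.

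Stable flatness is known when $G$ is assembled from free and amenable groups by a terminating sequence of extensions. One then combines Ore localisation with universal localisation of hereditary rings \cite{Schofield}; compare \cite{Linnell,Reich}. In a general locally indicable group the process of passing to kernels of maps onto $\Z$ need never terminate, and we know of no earlier treatment of this case. The vanishing of $\Tor_1$ alone is already of use, since it is a hypothesis in Jaikin-Zapirain's criterion for a skew-field to be universal \cite{JZ}.

Our idea is to induct on a cycle and not on the group. We expand both ends of a cycle in the two-sided bar complex as Laurent series in the same variable. The coefficients are again cycles, and a two-sided Ore argument shows that the original cycle bounds if they do. The coefficients are simpler either as rational expressions or in the way their terms are attached to one another. The first measure of simplicity is a version of the complexity of Hughes \cite{Hughes} and Dicks--Herbera--S\'anchez \cite{DHS}. The second is borrowed from Howie's tower argument \cite{Howie}.

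The theorem turns every free resolution of the trivial module into a free bimodule resolution of $D$. We deduce that the Hochschild (co)homology of $D$ is group (co)homology, and that $D$ determines whether $G$ is of type $FP_n$ over $k$. In characteristic zero we show that $D$, as an abstract $k$--algebra, determines all the $L^2$--Betti numbers of $G$. This is an algebraic counterpart of the invariance problem for group von Neumann algebras studied by Connes and Shlyakhtenko \cite{CS}. Finally, we show that $D$ lifts along discrete valuation rings, so that $L^2$--Betti numbers in characteristic $p$, whenever defined, bound those in characteristic zero.

Two questions are not settled here. We do not prove that $D$ exists in positive characteristic, which is an open conjecture \cite{JZ,FGS}. Nor do we prove that the localisation $kG\to D$ is a \emph{finite} one, that is, a Cohn localisation. Section~\ref{sec:cohn} explains what remains.

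\subsection{Notation and conventions}
Throughout, $k$ is a field and bimodules over $k$--algebras are $k$--central. For a $k$--algebra $D$ we put $D^e=D\otimes_kD^{\op}$. Unadorned tensor products are taken over the coefficient skew-field $E$ introduced below.

Sums and products of ordinals are always the \emph{natural} (Hessenberg) ones. These are commutative, associative and distributive. They are strictly increasing in each argument, apart from multiplication by $0$. The ordinals below $\omega^{\omega^\alpha}$ are closed under both operations.

\section{Prerequisites on Hughes-free skew-fields}

A \emph{crossed product} $R=E*G$ is a $G$--graded ring $\bigoplus_{g} R_g$ in which $R_1=E$ is a skew-field and each $R_g$ contains a unit. The non-zero homogeneous elements form a group $U$ which normalises $E$. For $H\le G$ we write $R_H$ and $U_H$ for the parts of $R$ and $U$ with degrees in $H$. Given $\phi\colon H\to\Z$ and $u\in U_H$, we write $\phi(u)$ for the value of $\phi$ on the degree of $u$.

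\begin{definition}
A \emph{Laurent datum} $(H,\phi,t)$ consists of a finitely generated subgroup $H\le G$, an epimorphism $\phi\colon H\to\Z$ and an element $t\in U_H$ with $\phi(t)=1$. We always put $N=\ker\phi$.

Let $G$ be locally indicable and let $D\supset R$ be a skew-field generated by $R$. Denote by $D_H$ the skew-field generated by $R_H$. We call $D$ \emph{Hughes-free} if, for every Laurent datum, the powers of $t$ are left linearly independent over $D_N$.
\end{definition}

If $D$ is Hughes-free for $R$ then $D_H$ is Hughes-free for $R_H$. We will use the following results.

\begin{theorem}\label{thm:known}
Let $G$ be locally indicable and $R=E*G$.
\begin{enumerate}
\item \textup{(\cite{Hughes,DHS})} Any two Hughes-free skew-fields of $R$ are isomorphic over $R$.
\item \textup{(\cite{JL})} If $k$ has characteristic zero then $kG$ has a Hughes-free skew-field. For $k\subset\mathbb C$ it is the division closure of $kG$ in the algebra of operators affiliated to the group von Neumann algebra.
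\item \textup{(\cite[Corollary 8.3]{Graeter})} If $D$ is Hughes-free and $H\le G$, then elements of $U$ whose degrees lie in distinct cosets $Hg$ are left linearly independent over $D_H$. In particular $R\cap D_H=R_H$.
\end{enumerate}
\end{theorem}

From now on $G$ is locally indicable and $D$ is Hughes-free for $R$. The elements $d$ with $d\otimes1=1\otimes d$ in $D\otimes_RD$ form a skew-field containing $R$, so $D\otimes_RD\cong D$.

\subsection{Laurent expansions}
Fix a Laurent datum. The subring $\Lambda=\bigoplus_{a\in\Z}D_Nt^a$ of $D_H$ is a skew Laurent polynomial ring, hence a left and right Ore domain. Its skew-field of fractions is $D_H$, which therefore embeds in the skew-field $\widehat\Lambda=D_N((t))$ of Laurent series.

Let $C=\bigoplus_j C^{(j)}$ be a complex of $\Z$--graded $\Lambda$--bimodules, with differential preserving $j$. Let $\widehat C_n$ consist of the series $\sum_j c_j$ with $c_j\in C_n^{(j)}$ and $c_j=0$ for $j\ll0$. Then $\widehat C$ is a complex of $\widehat\Lambda$--bimodules, so multiplication gives a chain map
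\[
\iota\colon D_H\otimes_\Lambda C\otimes_\Lambda D_H\to\widehat C .
\]
The components of $\iota(z)$ will be called the \emph{coefficients} of $z$.

\begin{lemma}\label{lem:ore}
If every coefficient of $z$ is a boundary in $C$, then $z$ is a boundary.
\end{lemma}

\begin{proof}
Taking common denominators on each side, write $z=f^{-1}\otimes c\otimes g^{-1}$ with $c\in C$ and non-zero $f,g\in\Lambda$. By hypothesis $\iota(z)=\partial b$ for some $b\in\widehat C$, and so $c=\partial(fbg)$. Let $b'\in C$ be the sum of the components of $fbg$ in the finitely many degrees where $c$ is non-zero. Then $c=\partial b'$ and $z=\partial(f^{-1}\otimes b'\otimes g^{-1})$.
\end{proof}

\section{Rational expressions}

The material in this section adapts that of \cite{Hughes,DHS}. We give proofs because we need a slightly different form of it.

\begin{definition}
An \emph{expression} $x$ over $H\le G$, its \emph{value} $\val x\in D_H$ and its \emph{complexity} $c(x)$ are defined recursively.
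\begin{itemize}
\item Each $u\in U_H$ is an expression, called an \emph{atom}, with $c(u)=1$.
\item If $x,y$ are expressions then so are $x+y$ and $xy$, of complexity $c(x)+c(y)$ and $c(x)c(y)$ respectively.
\item If $\val x\ne0$ then $x^{-1}$ is an expression, of complexity $\omega^{\omega^{c(x)}}$.
\end{itemize}
Values are computed in the evident way. Every non-zero $d\in D_H$ is a value. We let $c_H(d)$ be the least complexity of an expression over $H$ with value $d$, and put $c_H(0)=0$.
\end{definition}

All complexities are less than $\varepsilon_0$, so $c(x)<c(x^{-1})$. The function $c_H$ is subadditive and submultiplicative, and $c_H(d^{-1})\le\omega^{\omega^{c_H(d)}}$. Conjugating all the atoms of $x$ by $u\in U$ gives an expression ${}^ux$ of the same complexity, with value $u\val xu^{-1}$.

\begin{definition}
Given $\phi\colon H\to\Z$, we define \emph{homogeneous} expressions recursively. An atom $u$ is homogeneous of degree $\phi(u)$. A sum is homogeneous of degree $a$ if both summands are. A product or inverse of homogeneous expressions is homogeneous of the evident degree.

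An expression is \emph{reduced} if every homomorphism to $\Z$ for which it is homogeneous vanishes on all its atoms. Here the homomorphism may be defined on any subgroup containing the degrees of those atoms.
\end{definition}

\begin{lemma}\label{lem:reduced}
For any expression $x$ over $H$ there are $u\in U_H$ and reduced expressions $x',x''$ over $H$, both of complexity $c(x)$, with $\val x=\val{x'}u=u\val{x''}$.
\end{lemma}

\begin{proof}
Conjugates, products and inverses of reduced expressions are reduced. In particular it suffices to find $x'$ and $u$. For an atom take $x'=1$. If $\val x=\val{x'}u$ and $\val y=\val{y'}v$ then
\[
\val{xy}=\val{x'\,({}^uy')}\,uv,\qquad
\val{x^{-1}}=\val{({}^{u^{-1}}x')^{-1}}\,u^{-1},\qquad
\val{x+y}=\val{x'+y'w}\,u,
\]
where $w$ is the atom $vu^{-1}$. Complexities are unchanged. If $x'+y'w$ is homogeneous for $\phi$, then so are $x'$ and $y'$. Thus $\phi$ kills their atoms, both have degree $0$, and $\phi(w)=0$. So $x'+y'w$ is reduced.
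\end{proof}

\subsection{Complexity of coefficients}
Fix a Laurent datum. For an expression $x$ over $H$ write $\val x=\sum_a x_at^a$ with $x_a\in D_N$. If $x$ is homogeneous of degree $a$ then only $x_a$ can be non-zero. Note that $c_N$ is invariant under conjugation by $t$.

\begin{lemma}\label{lem:coefficients}
Let $x$ and $y$ be expressions over $H$ and let $F\subset\Z$ be finite.
\begin{enumerate}
\item We have $\sum_{a\in F}c_N(x_a)\le c(x)$.
\item If $x$ is not homogeneous then $c_N(x_a)<c(x)$ for every $a$.
\item We have $\sum_{a+b\in F}c_N(x_a)c_N(y_b)\le c(x)c(y)$. If $F$ has one element, the inequality is strict unless both $x$ and $y$ are homogeneous.
\end{enumerate}
\end{lemma}

\begin{proof}
First, (1) and (2) for $x$ and $y$ imply (3). The sum in (3) has finitely many non-zero terms, so it is at most $\bigl(\sum_a c_N(x_a)\bigr)\bigl(\sum_b c_N(y_b)\bigr)$, with $a$ and $b$ ranging over finite sets. If $F$ has one element, each $b$ occurs at most once, so the first factor may be replaced by $\max_a c_N(x_a)$. The same applies to the second factor by symmetry. This gives the strict inequality.

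We now prove (1) and (2) by induction on the construction of the expression. They are clear for atoms. For a product they follow from (3) for its factors.

For a sum $x+y$, statement (1) is immediate, and so is (2) if one summand is not homogeneous. If the summands are homogeneous of different degrees, each coefficient has complexity at most $\max(c(x),c(y))<c(x)+c(y)$.

Finally consider $x^{-1}$ and put $\alpha=c(x^{-1})$. If $x$ is homogeneous of degree $a$, the only non-zero coefficient of $x^{-1}$ is $t^{-a}x_a^{-1}t^a$, of complexity at most $\alpha$. Otherwise $c_N(x_a)<c(x)<\alpha$ for all $a$. Hence the inverse of the lowest non-zero coefficient also has complexity less than $\alpha$. By the geometric series, every coefficient of $x^{-1}$ is a sum of products of $-1$ and of conjugates of these elements by powers of $t$. Since the ordinals below $\alpha$ are closed under sums and products, (1) and (2) follow.
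\end{proof}

\section{Labelled bar complexes}

Fix a $G$--graded $R$--bimodule $W=\bigoplus_gW_g$, so that $R_gW_hR_l\subset W_{ghl}$, and put $V=W_1$. For $H\le G$ we have $W_H:=\bigoplus_{h\in H}W_h\cong V\otimes R_H$. Set
\[
M_H=W_H\otimes_{R_H}D_H\cong V\otimes D_H .
\]
This is an $(R_H,D_H)$--bimodule containing $W_H$, on which $u\in U_H$ acts by $u(v\otimes d)=uvu^{-1}\otimes ud$.

\begin{definition}
Let $I$ be a non-empty set, whose elements we call \emph{labels}. The \emph{labelled bar complex} $B(H,I)$ has terms
\[
B_n(H,I)=\bigoplus_{(i_0,\dots,i_n)\in I^{n+1}}D_H\otimes R_H^{\otimes n}\otimes M_H .
\]
We write elementary tensors as $[d\mid r_1\mid\dots\mid r_n\mid m]_{i_0\dots i_n}$, with one label attached to each bar. The differential is $\sum_{p=0}^n(-1)^p\partial_p$, where $\partial_p$ removes the bar labelled $i_p$ and multiplies the entries on either side of it.
\end{definition}

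If $H'\le H$ then $B(H',I)$ is a subcomplex of $B(H,I)$. The complex $B(1,I)$ is the chain complex of the simplex on $I$ with coefficients in $V$, so it has no homology in positive degrees.

If $I$ is a point then $B(G,I)$ is the usual bar complex relative to $E$. As $E$ is a skew-field and $W$ is a free right $R$--module, it computes $D\Lotimes_RW\Lotimes_RD$.

A function $\gamma\colon I\to U_H$ and an element $\delta\in U_H$ determine an automorphism of the complex $B(H,I)$:
\[
[d\mid r_1\mid\dots\mid r_n\mid m]_{i_0\dots i_n}\mapsto
[d\gamma_{i_0}^{-1}\mid\gamma_{i_0}r_1\gamma_{i_1}^{-1}\mid\dots\mid\gamma_{i_{n-1}}r_n\gamma_{i_n}^{-1}\mid\gamma_{i_n}m\delta^{-1}]_{i_0\dots i_n}.
\]
It is well defined because $U$ normalises $E$. We call it a \emph{gauge transformation}.

\subsection{Coefficients of a chain}
Given a Laurent datum, let $C\subset B(H,I)$ be the subcomplex with terms
\[
C_n=\bigoplus_{I^{n+1}}\Lambda\otimes R_H^{\otimes n}\otimes(V\otimes\Lambda).
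\]
It is a complex of graded $\Lambda$--bimodules, where $R_H$ is graded by $\phi$ and $V$ has degree $0$. Moreover $B(H,I)=D_H\otimes_\Lambda C\otimes_\Lambda D_H$.

Consider an elementary tensor in $C^{(j)}$ with homogeneous entries, and let $a_p$ be the total degree of the entries to the left of the bar labelled $i_p$. The assignment
\begin{equation}\label{eq:cover}
[d\mid r_1\mid\dots\mid r_n\mid m]_{i_0\dots i_n}\mapsto
[dt^{-a_0}\mid t^{a_0}r_1t^{-a_1}\mid\dots\mid t^{a_n}mt^{-j}]_{(i_0,a_0)\dots(i_n,a_n)}
\end{equation}
is bijective on each summand and commutes with each $\partial_p$. It is therefore an isomorphism of complexes $C^{(j)}\cong B(N,I\times\Z)$. We use it to regard the coefficients of $z\in B_n(H,I)$ as chains
\[
z_j\in B_n(N,I\times\Z),\qquad j\in\Z .
\]
They satisfy $(\partial z)_j=\partial z_j$.

\subsection{An induction principle}
Although the subgroups may decrease forever, the process of taking coefficients terminates in the following sense.

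\begin{proposition}\label{prop:induction}
Fix $n\ge0$. Let $\cZ$ be a class of triples $(H,I,z)$, with $H\le G$ and $z\in B_n(H,I)$, having the following properties.
\begin{enumerate}
\item[(a)] It contains all triples with $H=1$.
\item[(b)] If $(H',I,z)\in\cZ$ and $H'\le H$, then $(H,I,z)\in\cZ$.
\item[(c)] It is preserved by gauge transformations.
\item[(d)] If $(H,\phi,t)$ is a Laurent datum and $(N,I\times\Z,z_j)\in\cZ$ for all $j$, then $(H,I,z)\in\cZ$.
\end{enumerate}
Then $\cZ$ contains all triples.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:reduced}, any $z\in B_n(H,I)$ has a \emph{presentation} as a finite sum of terms
\begin{equation}\label{eq:term}
\bigl[\,\val xu_0\mid u_1\mid\dots\mid u_n\mid v\otimes u_{n+1}\val y\,\bigr]_{i_0\dots i_n},
\end{equation}
where $x,y$ are reduced expressions over $H$, $u_p\in U_H$ and $v\in V$. The \emph{weight} of a presentation is the pair $(\kappa,\ell)$, where
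\[
\kappa=\sum_{\text{terms}}c(x)c(y),\qquad
\ell=(n+1)\cdot\#\{\text{terms}\}-\#\{\text{labels that occur}\}\ge0 .
\]
We argue by induction on the weight, ordered lexicographically. The empty presentation is covered by (a) and (b).

Form a connected graph whose vertices are the labels that occur, together with two further vertices $\mathsf s$ and $\mathsf e$. Each term \eqref{eq:term} contributes a path
\[
\mathsf s\xrightarrow{u_0}i_0\xrightarrow{u_1}i_1\to\dots\to i_n\xrightarrow{u_{n+1}}\mathsf e .
\]
Choose a spanning tree. A gauge transformation replaces the unit $u$ on an edge $i\to i'$ by $\gamma_iu\gamma_{i'}^{-1}$, where $\gamma_{\mathsf s}=1$ and $\gamma_{\mathsf e}=\delta$. It also conjugates each $v$ and each $y$, and it does not change the weight. By (c) we may therefore assume that every edge of the tree carries the unit $1$.

By (b) we may next replace $H$ by the subgroup generated by the degrees of all the $u_p$ and of all atoms in the presentation. If $H=1$ we are done by (a). Otherwise local indicability provides a Laurent datum $(H,\phi,t)$. By (d) it suffices to give each $z_j$ a presentation of smaller weight.

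Expand a term \eqref{eq:term} and apply \eqref{eq:cover}. It contributes to $z_j$ one tensor for each pair $(a,b)$ such that $x_a\ne0$, $y_b\ne0$ and
\[
a+\phi(u_0)+\dots+\phi(u_{n+1})+b=j .
\]
This tensor has the form
\[
\bigl[\,x_a\tilde u_0\mid\tilde u_1\mid\dots\mid\tilde u_n\mid\tilde v\otimes\tilde u_{n+1}\tilde y_b\,\bigr]_{(i_0,a_0)\dots(i_n,a_n)},
\qquad a_p=a+\phi(u_0)+\dots+\phi(u_p).
\]
Here $\tilde u_p\in U_N$, $\tilde v\in V$, and $\tilde y_b$ is a conjugate of $y_b$ by a power of $t$. By Lemma~\ref{lem:reduced} we can write it as a single term over $N$, with reduced expressions of complexities $c_N(x_a)$ and $c_N(y_b)$. This gives a presentation of $z_j$, of weight $(\kappa',\ell')$ say. By Lemma~\ref{lem:coefficients}(3), $\kappa'\le\kappa$.

Suppose that $\kappa'=\kappa$. Then equality holds in Lemma~\ref{lem:coefficients}(3) for each term, so every $x$ and every $y$ is homogeneous. Since they are reduced, $\phi$ kills all their atoms and they have degree $0$. Hence each term of $z$ contributes exactly one term of $z_j$, with $a=b=0$. The labels occurring in $z_j$ then project onto those occurring in $z$, and so $\ell'\le\ell$.

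If also $\ell'=\ell$, then each label $i$ occurring in $z$ lies under a unique label $(i,h(i))$ occurring in $z_j$. Put $h(\mathsf s)=0$ and $h(\mathsf e)=j$. The unit $u$ on any edge $i\to i'$ then satisfies $\phi(u)=h(i')-h(i)$. Applying this to the tree shows that $h$ is constant, so $\phi$ kills every $u_p$. Thus $\phi$ vanishes on the generators of $H$, a contradiction. Therefore $(\kappa',\ell')<(\kappa,\ell)$.
\end{proof}

\section{The flatness theorem}

We can now prove the central result, first in the form that applies to crossed products.

\begin{theorem}\label{thm:graded}
Let $G$ be locally indicable, let $D$ be a Hughes-free skew-field of $R=E*G$, and let $W$ be a $G$--graded $R$--bimodule. Then:
\begin{enumerate}
\item the complex $D\Lotimes_RW\Lotimes_RD$ has no homology in positive degrees;
\item the natural map $W\to D\otimes_RW\otimes_RD$ is injective.
\end{enumerate}
\end{theorem}

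\begin{proof}
(1) Fix $n\ge1$. Let $\cZ$ consist of the triples for which $z$, if it is a cycle, is a boundary in $B(H,I)$. Property (a) of Proposition~\ref{prop:induction} holds because $B(1,I)$ has no positive homology. Properties (b) and (c) are clear. The coefficients of a cycle are cycles, so (d) follows from Lemma~\ref{lem:ore}. Hence every $n$--cycle in $B(G,I)$ is a boundary.

(2) Let $B'(H,I)=\bigoplus_IR_H\otimes W_H\subset B_0(H,I)$, and let $\mu\colon B'(H,I)\to W$ be given by multiplication on each summand. Take $n=1$, and let $\cZ$ consist of the triples for which $\partial z\in B'(H,I)$ implies $\mu(\partial z)=0$.

Property (a) is clear. For $H'\le H$, Theorem~\ref{thm:known}(3) gives $R_H\cap D_{H'}=R_{H'}$. Since the tensor products are over a skew-field, it follows that $B'(H,I)\cap B_0(H',I)=B'(H',I)$, and this gives (b). A gauge transformation maps $B'(H,I)$ onto itself and multiplies $\mu$ on the right by $\delta^{-1}$, which gives (c). If $m=\partial z$ lies in $B'(H,I)$, its coefficients $m_j=\partial z_j$ lie in $B'(N,I\times\Z)$ and almost all of them vanish. By \eqref{eq:cover} we have $\mu(m)=\sum_j\mu(m_j)t^j$, which gives (d).

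Thus $\cZ$ contains all triples. Now take $I$ to be a point. If $w\in W$ maps to zero in $D\otimes_RW\otimes_RD$ then $[1\mid w]$ is a boundary, and so $w=\mu[1\mid w]=0$.
\end{proof}

Take $W=R$. The standard characterisations of homological epimorphisms \cite[Theorem 4.4]{GL}, \cite[Section 4.3]{BCL} then give the following.

\begin{corollary}\label{cor:epi}
The inclusion $R\to D$ is a homological epimorphism. The derived category of $D$ is a full subcategory of that of $R$, and $D\Lotimes_R-$ is a smashing localisation onto it. In particular, the groups $\Tor^R_n$ and $\Ext_R^n$ between $D$--modules vanish for $n>0$.\qed
\end{corollary}

For a group algebra let $\Delta\colon kG\to D^e$ be the homomorphism $g\mapsto g\otimes g^{-1}$.

\begin{theorem}\label{thm:flat}
Let $G$ be locally indicable and let $D$ be a Hughes-free skew-field of $kG$. Then $\Delta$ makes $D^e$ a faithfully flat $kG$--module on each side, and $D^e\otimes_{kG}k\cong D$ as $D$--bimodules.
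\end{theorem}

\begin{proof}
For a left $kG$--module $V$ put $W=V\otimes_kkG$, with $g(v\otimes h)l=gv\otimes ghl$. This is a graded bimodule with $W_1=V$. The functor $V\mapsto W$ is exact and is isomorphic to $(kG)^e\otimes_{kG}-$. Therefore
\[
D^e\Lotimes_{kG}V\simeq D^e\Lotimes_{(kG)^e}W\simeq D\Lotimes_{kG}W\Lotimes_{kG}D .
\]
By Theorem~\ref{thm:graded}(1), $D^e$ is a flat right $kG$--module. By part (2), $V$ embeds in $D^e\otimes_{kG}V$, so it is faithfully flat. For $V=k$ we obtain $D\otimes_{kG}D\cong D$.

Exchanging the tensor factors is an anti-automorphism of $D^e$ which sends $\Delta(g)$ to $\Delta(g^{-1})$. This gives the assertion for the left module structure.
\end{proof}

\begin{remark}
Corollary~\ref{cor:epi} passes to overgroups. Suppose that $G$ is normal in a group $\Gamma$. By Theorem~\ref{thm:known}(1) conjugation extends to $D$, so $S=D\otimes_{kG}k\Gamma$ is a ring. We have $S\Lotimes_{k\Gamma}S\simeq D\Lotimes_{kG}S\simeq S$. When $k=\mathbb C$ and the index is finite, $S$ is Linnell's ring of $\Gamma$ \cite{Linnell}. So the inclusion of $\mathbb C\Gamma$ in that ring is a homological epimorphism for every virtually locally indicable group $\Gamma$.
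\end{remark}

\subsection{Comparison with Cohn localisation}\label{sec:cohn}
Let $\Sigma$ be the set of square matrices over $R$ which become invertible over $D$. The Cohn localisation $R_\Sigma$ is a local ring with residue skew-field $D$ \cite[Section 7.2]{Cohn}. Denote its maximal ideal by $J$, and let $L_\Sigma(R)$ be the derived matrix localisation of \cite[Section 4.3]{BCL}.

\begin{proposition}
The canonical map $L_\Sigma(R)\to D$ is a homological epimorphism, and $J=J^2$.
\end{proposition}

\begin{proof}
Since $R\to L_\Sigma(R)$ is a homological epimorphism, $D\Lotimes_{L_\Sigma(R)}D\simeq D\Lotimes_RD\simeq D$. By \cite[Theorems 4.7 and 4.8]{Schofield}, $J/J^2\cong\Tor_1^{R_\Sigma}(D,D)\cong\Tor_1^R(D,D)=0$.
\end{proof}

\begin{remark}
By \cite[Section 4.3]{BCL}, $D$ is a derived Cohn localisation of $R$ precisely when the kernel of $D\Lotimes_R-$ is generated by perfect complexes. This is an instance of the telescope conjecture, and we leave it open. It is not a formal consequence of the proposition: Keller's counterexample \cite{Keller} is a local ring with a non-zero idempotent maximal ideal. None of the applications below depends on it.
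\end{remark}

\section{Hochschild homology and cohomology}

From now on $D$ is a Hughes-free skew-field of a group algebra $kG$. By Theorem~\ref{thm:flat}, applying $D^e\otimes_{kG}-$ to a free resolution of $k$ gives a free resolution of the bimodule $D$. This has the following immediate consequence.

\begin{theorem}\label{thm:hochschild}
For every $D$--bimodule $M$ there are natural isomorphisms
\[
\HH_*(D,M)\cong H_*(G,M),\qquad\HH^*(D,M)\cong H^*(G,M),
\]
where $G$ acts on $M$ by conjugation.\qed
\end{theorem}

Faithful flatness allows us to go back from $D$ to $G$. Write $\hd_kG$ for the homological dimension of $G$ over $k$.

\begin{theorem}\label{thm:finiteness}\mbox{}
\begin{enumerate}
\item The group $G$ is of type $FP_n$ over $k$ if and only if $D$ is of type $FP_n$ over $D^e$.
\item If $\hd_kG$ is finite, it equals the flat dimension of $D$ over $D^e$.
\end{enumerate}
\end{theorem}

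\begin{proof}
(1) One implication follows by extension of scalars. Conversely, let $D$ be of type $FP_n$. Suppose that for some $m<n$ we have an exact sequence
\[
0\to K\to P_m\to\dots\to P_0\to k\to0
\]
with each $P_i$ finitely generated and free. By flatness and Schanuel's lemma, $D^e\otimes_{kG}K$ is finitely generated. So there is a finitely generated submodule $K'\subset K$ with $D^e\otimes_{kG}(K/K')=0$. Faithfulness gives $K=K'$, and the resolution can be continued.

(2) Put $n=\hd_kG$. Extension of scalars shows that the flat dimension of $D$ is at most $n$. Choose a right $kG$--module $V$ with $\Tor_n^{kG}(V,k)\ne0$. By faithful flatness $V$ embeds in $M=V\otimes_{kG}D^e$. Since $\Tor^{kG}_n(-,k)$ is left exact, $\Tor_n^{D^e}(M,D)\cong\Tor_n^{kG}(M,k)\ne0$.
\end{proof}

Our next result follows Resco's method \cite{Resco} of bounding subfields by homological dimension.

\begin{corollary}
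Every commutative subfield of $D$ containing $k$ has transcendence degree at most $\hd_kG$ over $k$.
\end{corollary}

\begin{proof}
Let $F=k(x_1,\dots,x_m)\subset D$ be purely transcendental. The Koszul resolution shows that $\Tor_m^{F^e}(F,-)$ is left exact and non-zero on $F$. Hence it is non-zero on $D$. Since $D^e$ is free over $F^e$, the flat dimension of $D$ over $F^e$ is at most $\hd_kG$.
\end{proof}

\begin{example}\mbox{}
\begin{itemize}
\item If $G$ is an orientable Poincar\'e duality group of dimension $n$, then $D$ is a perfect bimodule. The group $\Ext^i_{D^e}(D,D^e)\cong H^i(G,kG)\otimes_{kG}D^e$ is $D$ for $i=n$ and is zero otherwise. Thus $D$ is an $n$--Calabi--Yau algebra.
\item Bestvina--Brady groups \cite{BB} are bi-orderable, so they have Hughes-free skew-fields over every field. For each $n\ge1$ they give skew-fields which are of type $FP_n$ but not $FP_{n+1}$ as bimodules over themselves.
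\end{itemize}
\end{example}

\section{$L^2$--Betti numbers}

For a Hughes-free skew-field $D$ of $kG$ put
\[
b_n^{(2)}(G;k)=\dim_D\Tor_n^{kG}(D,k)\in\{0,1,\dots,\infty\}.
\]
In characteristic zero this is the usual $L^2$--Betti number $b^{(2)}_n(G)$. This follows from Theorem~\ref{thm:known}(2) and \cite[Chapter 10]{Lueck}, since $D$ contains the Hughes-free skew-field of $\mathbb QG$.

\begin{theorem}\label{thm:betti}
Let $k$ have characteristic zero and let $G$ and $G'$ be locally indicable. If the Hughes-free skew-fields of $kG$ and $kG'$ are isomorphic as $k$--algebras, then $b_n^{(2)}(G)=b_n^{(2)}(G')$ for all $n$.
\end{theorem}

\begin{proof}
Identify both skew-fields with $D$. For $P,Q\in\{G,G'\}$ let $\Omega_{P,Q}$ be the Hughes-free skew-field of $k[P\times Q^{\op}]$. The two factors generate commuting copies of $D$ and $D^{\op}$, so we have a homomorphism $D^e\to\Omega_{P,Q}$.

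We claim that $\Omega_{P,Q}$ is the Hughes-free skew-field of the group ring $D[Q^{\op}]$, with coefficient skew-field $D$. This ring embeds in $\Omega_{P,Q}$ by Theorem~\ref{thm:known}(3), and generates it. Let $(H,\phi,t)$ be a Laurent datum for $Q^{\op}$; we may take $t\in H$. A linear relation between the powers of $t$ over the skew-field generated by $D$ and $N$ would involve only a finitely generated subgroup $P_0\le P$. It would then contradict Hughes-freeness for the map $P_0\times H\to H\to\Z$. This proves the claim.

By Theorem~\ref{thm:known}(1) there is an isomorphism $\Omega_{G,Q}\cong\Omega_{G',Q}$ over $D[Q^{\op}]$. As $kQ^{\op}$ generates the skew-field $D^{\op}$, it is an isomorphism over $D^e$. The same argument applies to the other factor. Hence $\Omega_{G,G}$ and $\Omega_{G',G'}$ are isomorphic over $D^e$; call this skew-field $\Omega$.

By Theorem~\ref{thm:flat},
\[
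\Tor_n^{D^e}(\Omega,D)\cong\Tor_n^{kG}(\Omega,k),
\]
where $G$ acts through the subgroup $\{(g,g^{-1})\}$ of $G\times G^{\op}$. The skew-field generated by this subgroup is Hughes-free for $kG$, and $\Omega$ is free over it. Therefore
\[
b_n^{(2)}(G)=\dim_\Omega\Tor_n^{D^e}(\Omega,D).
\]
The same formula holds for $G'$.
\end{proof}

\begin{example}
For free groups Theorem~\ref{thm:betti} recovers the classical fact that a free field determines its rank \cite[Section 5.8]{CohnSkew}. It also shows that closed orientable surfaces of different positive genera give non-isomorphic skew-fields. More generally, among locally indicable groups with a finite classifying space, the skew-field determines the Euler characteristic.
\end{example}

\section{Change of characteristic}

Our last application uses the vanishing of $\Ext^1$ and $\Ext^2$ in Corollary~\ref{cor:epi}.

\begin{theorem}\label{thm:lift}
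Let $\cO$ be a commutative discrete valuation ring with uniformiser $\pi$, residue field $k$ and field of fractions $K$. Suppose that $kG$ has a Hughes-free skew-field $D$. Then $KG$ has a Hughes-free skew-field $D'$, and every matrix $A$ over $\cO G$, with reduction $\bar A$ over $kG$, satisfies
\[
\rk_{D'}A\ge\rk_D\bar A .
\]
\end{theorem}

\begin{proof}
Let $H\le G$. Call an $\cO H$--module $X$ \emph{admissible} if it is $\pi$--adically complete and $\pi$--torsion-free, and $\bar X=X/\pi X$ is a $D_H$--module. For $D_H$--modules $\bar X,\bar Y$ and $n>0$, Corollary~\ref{cor:epi} gives
\begin{equation}\label{eq:vanishing}
H^n(H,\Hom_k(\bar X,\bar Y))\cong\Ext^n_{kH}(\bar X,\bar Y)=0 .
\end{equation}
If $X$ and $Y$ are admissible then $X/\pi^mX$ is free over $\cO/\pi^m$ for every $m$. So \eqref{eq:vanishing} with $n=1$ lets us lift any $kH$--linear map $\bar X\to\bar Y$ through the successive quotients $Y/\pi^mY$. It follows that
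\begin{equation}\label{eq:reduction}
\Hom_{\cO H}(X,Y)/\pi\cong\Hom_{kH}(\bar X,\bar Y)=\Hom_{D_H}(\bar X,\bar Y).
\end{equation}

Let $X_m$ be the free $\cO/\pi^m$--module on a $k$--basis of $D_H$. The map $\Aut X_{m+1}\to\Aut X_m$ is onto, with abelian kernel $\End_k(D_H)$. By \eqref{eq:vanishing} with $n=2$, the action of $H$ on $X_1=D_H$ lifts successively to each $X_m$. The limit $X$ is admissible.

Put $Q_H=\End_{\cO H}(X)^{\op}$. This $\cO$--algebra is complete and torsion-free, and $Q_H/\pi\cong D_H$ by \eqref{eq:reduction}. Hence $Q_H[\pi^{-1}]$ is a skew-field. Any lift of $1\in D_H$ is a basis of $X$ as a right $Q_H$--module. The left action on $X$ therefore defines a ring homomorphism $\cO H\to Q_H$ which lifts $kH\to D_H$ and identifies $X$ with $Q_H$.

The module $Q_G$ is admissible over $\cO H$. Evaluation at $1$ gives a map $\Hom_{\cO H}(Q_H,Q_G)\to Q_G$ of complete torsion-free $\cO$--modules. It is bijective modulo $\pi$ by \eqref{eq:reduction}, and so it is bijective. Let $\theta_H$ be the $\cO H$--linear map with $\theta_H(1)=1$. For $q\in Q_H$, the $\cO H$--linear maps $p\mapsto\theta_H(pq)$ and $p\mapsto\theta_H(p)\theta_H(q)$ agree at $1$, so they are equal. Thus $\theta_H$ is a ring homomorphism over $\cO H$ which lifts the inclusion $D_H\subset D$.

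The map $KG\to Q_G[\pi^{-1}]$ is injective, because its reduction $kG\to D$ is. Let $D'$ be the skew-field generated by its image. For any Laurent datum we have $D'_N\subset\theta_N(Q_N)[\pi^{-1}]$, and we may take $t\in H$. A non-trivial relation between the powers of $t$ over $D'_N$ could be multiplied by a power of $\pi$ and reduced to a non-trivial relation over $D_N$. Hence $D'$ is Hughes-free.

Finally, a square submatrix of $A$ which is invertible over $D$ is invertible over the complete ring $Q_G$. This gives the inequality.
\end{proof}

Applying the theorem to the differentials of a resolution, we obtain the following.

\begin{corollary}
Let $G$ be locally indicable and of type $FP_{n+1}$ over $\Z$. If $\mathbb F_pG$ has a Hughes-free skew-field, then $b_n^{(2)}(G)\le b_n^{(2)}(G;\mathbb F_p)$.\qed
\end{corollary}

\end{document}
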